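\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\crs}{\operatorname{cr}}

\title[Negami's Conjecture in degrees not divisible by six]
{Negami's Planar Cover Conjecture \\[5pt] for covers of degree not divisible by six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1988 Negami conjectured that a connected graph with a finite planar
cover embeds in the projective plane. We prove this for every cover
whose degree is not divisible by 6. The cover itself need only embed in
the projective plane. It follows that the conjecture holds for covers
with solvable monodromy group and for compositions of regular covers.

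The main step is a new obstruction to planarity at the prime 3, which
shows that the degree of any planar cover of $K_{1,2,2,2}$ is divisible
by 3. The conjecture remains open for general covers whose degree is a
multiple of 6.
\end{abstract}

\maketitle

\section{Introduction}

We first fix our terminology. Graphs are finite and simple. A
surjective graph homomorphism $f:\Gt\to G$ is a {\it cover} if it sends
the neighbors of each vertex $\tilde w$ bijectively onto the neighbors
of $f(\tilde w)$. If we only ask that it send them onto the neighbors of
$f(\tilde w)$, it is an {\it emulator}. A cover has {\it degree} $n$, or
is {\it $n$-fold}, if every vertex of $G$ has $n$ preimages. We do not
require $\Gt$ to be connected. When $G$ is connected, lifting closed
walks gives a group of permutations of a fiber, the {\it monodromy
group}. A connected cover is {\it regular} if its {\it deck group}, the
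group of automorphisms $\gamma$ of $\Gt$ with $f\gamma=f$, is transitive
on each fiber. A graph is {\it projective planar} if it embeds in $\RP$.
A cover is called planar or projective planar when $\Gt$ is.

Every graph in $\RP$ has a planar double cover, namely its preimage in
$S^2$. Negami~\cite{negami} asked whether this accounts for all
connected graphs with planar covers:

\begin{conj}[Negami's Planar Cover Conjecture]
\label{conj:negami}
Every connected graph that has a finite planar cover is projective
planar.
\end{conj}

Passing to the preimage in $S^2$ also shows that the conjecture is
unchanged if we allow projective planar covers; see~\cite{hlineny-note}.
By the work of Archdeacon, Fellows, Hlin\v{e}n\'y and Negami, it is
equivalent to the statement that $K_{1,2,2,2}$ has no finite planar
cover~\cite{survey}. Rieck and Yamashita~\cite{ry} showed that this
graph does have a finite planar emulator, so an argument that settles
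the remaining case must distinguish covers from emulators.

Conjecture~\ref{conj:negami} is known under several hypotheses on the
cover. Negami proved it for double covers~\cite{negami-double}, for
regular covers~\cite{negami}, for certain compositions of a double cover
with another cover~\cite{negami-composite}, for projective planar double
covers~\cite{negami-projective}, and for rotation compatible
covers~\cite{negami-rotation}. Archdeacon and Richter~\cite{ar} showed
that a planar cover of a connected nonplanar graph has even degree.
Annor, Nikolayevsky and Payne~\cite{anp} ruled out planar covers of
$K_{1,2,2,2}$ of degree less than 14; see \cite{anp2} for further
restrictions and \cite{kk} for a limitation of that approach. To our
knowledge, no even degree larger than 12 has been excluded in the
literature.

In this paper we prove:

\begin{thm}
\label{thm:main}
Let $G$ be a connected graph with an $n$-fold cover that is planar, or
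more generally projective planar. If $n$ is not divisible by $6$, then
$G$ is projective planar.
\end{thm}

Since its hypothesis and conclusion refer to the same surface,
Theorem~\ref{thm:main} can be applied repeatedly along a tower of
covers. This reaches degrees that are divisible by 6:

\begin{cor}
\label{cor:solvable}
Let $f:\Gt\to G$ be a cover, with $\Gt$ connected and projective planar.
Then $G$ is projective planar in each of the following cases:
\begin{enumerate}
\item the monodromy group of $f$ is solvable;
\item $f$ is a composition of covers, each of which is regular or has
degree not divisible by $6$.
\end{enumerate}
\end{cor}

In particular we recover Negami's theorem on regular covers. We also
obtain a description of the smallest counterexample, should there be
one:

\begin{cor}
\label{cor:minimal}
Suppose Conjecture~\ref{conj:negami} is false, and take a projective
planar cover of $K_{1,2,2,2}$ of least degree. Then its degree is
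divisible by $6$ and its monodromy group is primitive and not solvable.
\end{cor}

Theorem~\ref{thm:main} has one part for each of the primes 2 and 3. The
prime 2 is handled by the classical crossing obstruction of van
Kampen~\cite{vk} and Tutte~\cite{tutte}, together with the Hanani--Tutte
theorem for $\RP$~\cite{pss}. The main new ingredient is the following.

\begin{thm}
\label{thm:three}
The degree of any finite planar cover of $K_{1,2,2,2}$ is divisible by
$3$.
\end{thm}

The idea is as follows. The preimage of a cycle under a planar cover has
a winding number around each face. Three cycles therefore map the sphere
to $\mathbb{R}^3$, and the image encloses a signed volume. This volume
vanishes if two of the three cycles are disjoint, and $K_{1,2,2,2}$ has
enough disjoint triangles to force two particular sums of volumes to be
equal. Modulo 3, however, these sums can be computed locally, and they
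differ by the degree. The idea of looking for an obstruction at an odd
prime came from the connection between planar covers and the solution
groups of graph incidence systems~\cite{prss,sz}; those groups are not
used in the proof.

We do not prove Conjecture~\ref{conj:negami} in full. It would follow if
Theorem~\ref{thm:three} could be proved for infinitely many moduli,
which suggests:

\begin{que}
Is there a similar obstruction modulo any integer that does not divide
$6$? Is there one that works for every multiple of $6$, using more about
a cover than the fact that cycles lift?
\end{que}

In Section~\ref{sec:volume} we define the volume form of a planar cover,
and in Section~\ref{sec:1222} we use it to prove
Theorem~\ref{thm:three}. Section~\ref{sec:odd} treats covers of odd
degree. In Section~\ref{sec:proofs} we deduce Theorem~\ref{thm:main} and
its corollaries.

\section{The Volume Form of a Planar Cover.}
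\label{sec:volume}

A {\it flow} on a graph is an integer valued function $x$ on its
directed edges that changes sign when an edge is reversed and sums to
zero over the edges leaving each vertex. We regard a directed cycle as
the flow that equals $1$ on its directed edges and $0$ on the edges it
does not use. Two cycles are {\it disjoint} if they have no vertex in
common.

Let $G$ have minimum degree at least 3, let $f:\Gt\to G$ be a connected
planar cover, and fix an embedding of $\Gt$ in the oriented sphere.
Inside a small disk around each vertex $\tilde w$ of $\Gt$, replace
$\tilde w$ by a tree whose inner vertices have degree 3 and whose end
edges are the edges at $\tilde w$. We call it the {\it tree of
$\tilde w$}, and say that its inner vertices {\it lie over}
$f(\tilde w)$. The result is a connected cubic graph $\Gamma\subset S^2$.

Let $x$ be a flow on $G$. Since $f$ is a cover, $x\circ f$ is a flow on
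$\Gt$. It extends uniquely to a flow on $\Gamma$, which we also denote
by $x$. The extension is linear in $x$. If $x$ vanishes on all edges at
a vertex $w$ of $G$, then it vanishes on the trees of all lifts of $w$.

Fix a face of $\Gamma$. Since $S^2$ is simply connected, there is a
unique integer valued function $h_x$ on the faces of $\Gamma$ that
vanishes on the fixed face and satisfies
$$h_x(\text{face left of }e)-h_x(\text{face right of }e)=x(e)$$
for every directed edge $e$. The function $h_x$ is linear in $x$.

At each vertex $u$ of $\Gamma$, list the three incident faces
counterclockwise as $F_0,F_1,F_2$, starting anywhere. For flows $x,y,z$
on $G$ put
$$[x,y,z]=\sum_{u\in V(\Gamma)}\det
\begin{pmatrix}
h_x(F_0)&h_x(F_1)&h_x(F_2)\\
h_y(F_0)&h_y(F_1)&h_y(F_2)\\
h_z(F_0)&h_z(F_1)&h_z(F_2)
\end{pmatrix}.$$
This is an alternating trilinear form with integer values. It is six
times the signed volume enclosed by the dual triangulation of $\Gamma$,
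when that triangulation is mapped to $\mathbb{R}^3$ by $(h_x,h_y,h_z)$.

Let $s$ be the edge at $u$ between $F_0$ and $F_1$, and let $t$ be the
edge between $F_1$ and $F_2$, both directed away from $u$. Write
$x_s,x_t$ for the values of $x$ on these edges, and put
$$\omega_u(y,z)=y_sz_t-y_tz_s.$$

\begin{lem}
\label{lem:volume}
Let $x,y,z$ be flows on $G$.
\begin{enumerate}
\item If two of $x,y,z$ are disjoint cycles, then $[x,y,z]=0$.
\item If $y$ and $z$ are cycles, then
$$[x,y,z]\equiv\sum_u (x_t-x_s)\,\omega_u(y,z)\pmod 3,$$
where $u$ runs over the vertices of $\Gamma$ that lie over a common
vertex of $y$ and $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $u$. With indices modulo 3, write $x_i=h_x(F_i)$ and
$$m_{ij}=h_y(F_i)h_z(F_j)-h_y(F_j)h_z(F_i).$$
The determinant at $u$ is $x_0m_{12}+x_1m_{20}+x_2m_{01}$. Since
$y_s=h_y(F_1)-h_y(F_0)$ and $y_t=h_y(F_2)-h_y(F_1)$, and likewise for
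$z$, we have $\omega_u(y,z)=m_{01}+m_{12}+m_{20}$. So the determinant
equals
$$(x_0+x_1+x_2)\,\omega_u(y,z)-\sum_{i=0}^2(x_i+x_{i+1})\,m_{i,i+1}.$$
The $i$th term of the last sum belongs to the edge between $F_i$ and
$F_{i+1}$. At the other end of that edge the same two faces appear in
the opposite order, so these terms cancel when we sum over $u$. As
$x_0+x_1+x_2=3x_1+x_t-x_s$, we obtain
\begin{equation}
\label{eq:local}
[x,y,z]=\sum_{u\in V(\Gamma)}\bigl(3h_x(F_1)+x_t-x_s\bigr)\,\omega_u(y,z).
\end{equation}
If $y$ and $z$ are cycles, then $\omega_u(y,z)=0$ unless $u$ lies over a
vertex of both. This gives (2). It also gives (1), since the form is
alternating.
\end{proof}

\section{Planar Covers of $K_{1,2,2,2}$.}
\label{sec:1222}

We now prove Theorem~\ref{thm:three}. Consider a planar cover of
$K_{1,2,2,2}$ of degree $n$. The degree is the sum of the degrees of the
components, so we may assume that the cover is connected and use the
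form of Section~\ref{sec:volume}.

View $K_{1,2,2,2}$ as an octahedron together with a vertex $v$ joined to
all six of its vertices. Call the poles of the octahedron $N$ and $S$,
and label the vertices of its equator $0,1,2,3$ in cyclic order. All
indices in this section are taken modulo 4. We use the following
directed triangles:
\begin{gather*}
A_i=(N,i,i+1),\qquad B_i=(S,i+1,i),\\
P_i=(v,N,i),\qquad Q_i=(v,i,i+1),\qquad R_i=(v,S,i).
\end{gather*}
Let $E$ be the directed equator $(0,1,2,3)$. As flows,
\begin{equation}
\label{eq:linear}
A_i=P_i+Q_i-P_{i+1},\qquad B_i=R_{i+1}-Q_i-R_i,\qquad
\sum_iA_i=E=-\sum_iB_i.
\end{equation}
Writing $\perp$ for ``is disjoint from'', we have
\begin{equation}
\label{eq:disjoint}
A_i\perp B_{i+2},\qquad Q_i\perp A_{i+2},\qquad
P_i\perp B_{i+1},B_{i+2},\qquad R_i\perp A_{i+1},A_{i+2}.
\end{equation}
The two sums of volumes that we compare are
$$a=\sum_i\,[A_i,A_{i+1},A_{i+2}],\qquad
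b=\sum_i b_i,\quad\text{where } b_i=[A_{i-1},A_{i+1},B_i].$$

\begin{lem}
\label{lem:equal}
$a=b$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:volume}(1) throughout to discard terms that
contain one of the pairs in \eqref{eq:disjoint}. Put
$$p_{jk}=\sum_i\,[P_i,A_{i+j},A_{i+k}],$$
so that $p_{jk}=-p_{kj}$ and $p_{jj}=0$.

Since $Q_i\perp A_{i+2}$ and $Q_i=A_i-P_i+P_{i+1}$, for every $k$ we have
$$0=\sum_i\,[Q_i,A_{i+2},A_{i+k}]
=\sum_i\,[A_i,A_{i+2},A_{i+k}]-p_{2k}+p_{1,k-1}.$$
The last sum over $i$ equals $-a$ when $k=1$ and $a$ when $k=3$. Hence
\begin{equation}
\label{eq:p}
p_{10}+p_{12}=a,\qquad p_{21}+p_{23}=a.
\end{equation}
We now compute $b_i$ three times, expanding each of its entries in turn
by \eqref{eq:linear}.

{\it First entry.} We have $A_{i-1}=P_{i-1}+Q_{i-1}-P_i$, with
$P_{i-1}\perp B_i$ and $Q_{i-1}\perp A_{i+1}$. So
$b_i=-[P_i,A_{i+1},B_i]$. Now substitute
$B_i=-E-B_{i+1}-B_{i+2}-B_{i+3}$. Since $P_i\perp B_{i+1},B_{i+2}$ and
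$A_{i+1}\perp B_{i+3}$, we get $b_i=[P_i,A_{i+1},E]$. Summing over $i$
and using \eqref{eq:p},
\begin{equation}
\label{eq:first}
b=p_{10}+p_{12}+p_{13}=a+p_{13}.
\end{equation}

{\it Second entry.} We have $A_{i+1}=P_{i+1}+Q_{i+1}-P_{i+2}$, with
$Q_{i+1}\perp A_{i-1}$ and $P_{i+2}\perp B_i$. So
$b_i=[A_{i-1},P_{i+1},B_i]$. Make the same substitution for $B_i$. Since
$A_{i-1}\perp B_{i+1}$ and $P_{i+1}\perp B_{i+2},B_{i+3}$, we get
$b_i=[P_{i+1},A_{i-1},E]$. Therefore
\begin{equation}
\label{eq:second}
b=p_{20}+p_{21}+p_{23}=a+p_{20}.
\end{equation}

{\it Third entry.} We have $B_i=R_{i+1}-Q_i-R_i$, with
$R_{i+1}\perp A_{i-1}$ and $R_i\perp A_{i+1}$. So
\begin{align*}
b_i&=-[A_{i-1},A_{i+1},A_i-P_i+P_{i+1}]\\
&=[A_{i-1},A_i,A_{i+1}]+[P_i,A_{i-1},A_{i+1}]-[P_{i+1},A_{i-1},A_{i+1}].
\end{align*}
Therefore
\begin{equation}
\label{eq:third}
b=a+p_{31}-p_{20}=a-p_{13}-p_{20}.
\end{equation}

Adding \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} gives
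$3b=3a$. These are integers, so $a=b$.
\end{proof}

\begin{lem}
\label{lem:mod3}
$b\equiv0$ and $a\equiv-n$ modulo $3$.
\end{lem}

\begin{proof}
All congruences are modulo 3. The triangles $A_{i-1}$ and $A_{i+1}$ meet
only at $N$, and $B_i$ vanishes on the trees of the lifts of $N$. So
Lemma~\ref{lem:volume}(2) gives $b_i=[B_i,A_{i-1},A_{i+1}]\equiv0$.

For $a$, put
$$X=A_3-A_1,\qquad Y=A_0-A_2,\qquad Z=A_0+A_2.$$
Grouping the four terms of $a$ in pairs gives
$a=[X,A_0,A_2]+[Y,A_1,A_3]$. By Lemma~\ref{lem:volume}(2),
$a\equiv\sum_u\tau_u$, where $u$ runs over the vertices of $\Gamma$ that
lie over $N$ and
$$\tau_u=(X_t-X_s)\,\omega_u(A_0,A_2)+(Y_t-Y_s)\,\omega_u(A_1,A_3).$$
The flow $E=\sum A_i$ vanishes on the edges at such a vertex $u$. So on
these edges
$$2A_0=Z+Y,\qquad 2A_2=Z-Y,\qquad 2A_1=-Z-X,\qquad 2A_3=X-Z.$$
It follows that $2\omega_u(A_0,A_2)=\omega_u(Y,Z)$ and
$2\omega_u(A_1,A_3)=\omega_u(X,Z)$. Since $2\equiv-1$,
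\begin{align*}
-\tau_u&\equiv(X_t-X_s)(Y_sZ_t-Y_tZ_s)+(Y_t-Y_s)(X_sZ_t-X_tZ_s)\\
&=X_tY_sZ_t+X_sY_tZ_s+X_sY_tZ_t+X_tY_sZ_s-2X_tY_tZ_s-2X_sY_sZ_t\\
&\equiv(X_s+X_t)(Y_s+Y_t)(Z_s+Z_t)-X_sY_sZ_s-X_tY_tZ_t.
\end{align*}
For a directed edge $e$ put $\phi(e)=X(e)Y(e)Z(e)$. If $r$ is the third
edge leaving $u$, then every flow $x$ satisfies $x(r)=-x_s-x_t$, and the
congruence above reads
$$\tau_u\equiv\phi(r)+\phi(s)+\phi(t).$$

Sum this over the inner vertices of the tree of one lift of $N$. Since
$\phi$ changes sign when an edge is reversed, the inner edges cancel.
What remains is the sum of $\phi$ over the five edges leaving $N$. On
the edge from $N$ to $i$ we have $A_i=1$ and $A_{i-1}=-1$, and the other
two $A_j$ vanish. So the values are as follows.
$$
\begin{array}{c|rrrrr}
\text{edge from $N$ to}&0&1&2&3&v\\ \hline
X&-1&-1&1&1&0\\
Y&1&-1&-1&1&0\\
Z&1&-1&1&-1&0\\ \hline
\phi&-1&-1&-1&-1&0
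\end{array}
$$
Each lift of $N$ thus contributes $-4$, whatever the cyclic order of its
edges. There are $n$ lifts, so $a\equiv-4n\equiv-n$.
\end{proof}

Lemmas~\ref{lem:equal} and \ref{lem:mod3} together give
$n\equiv0\pmod3$. This proves Theorem~\ref{thm:three}.

\medskip

\noindent{\it Remarks.}
\begin{enumerate}
\item The last step of Lemma~\ref{lem:equal} divides by 3. It is
therefore essential that the volumes are integers, although in the end
we only use their residues.
\item The hypothesis that $f$ is a cover enters in two places: flows on
the base lift to flows, and each edge at $N$ has $n$ lifts. Flows need
not lift to an emulator, so there is no conflict with~\cite{ry}. They do
lift to a {\it branched cover}, that is, an emulator in which each vertex
$\tilde w$ has the same number $m(\tilde w)$ of neighbors over every
neighbor of $f(\tilde w)$. A lift $\widetilde N$ of $N$ then contributes
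$-4m(\widetilde N)$ in Lemma~\ref{lem:mod3}. So Theorem~\ref{thm:three}
also holds for branched covers, with the degree defined as the sum of
$m$ over a fiber.
\end{enumerate}

\section{Projective Planar Covers of Odd Degree.}
\label{sec:odd}

In this section we extend the parity theorem of Archdeacon and
Richter~\cite{ar} from the sphere to the projective plane. All drawings
are in general position. Two edges are {\it independent} if they have no
common endpoint. For a drawing $D$ and independent edges $e,e'$, let
$\crs_D(e,e')\in\mathbb{Z}/2$ be the parity of their number of
crossings.

Let $\xi$ be a $\mathbb{Z}/2$-valued function on the pairs $(e,w)$,
where $e$ is an edge and $w$ is a vertex not on $e$. Its {\it
coboundary} is the function on pairs of independent edges given by
$$\delta\xi(e,e')=\sum_{w\in e'}\xi(e,w)+\sum_{w\in e}\xi(e',w).$$
We use two known results.

\begin{thm}[van Kampen~\cite{vk}, Tutte~\cite{tutte}]
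\label{thm:vk}
Let $D$ be a drawing of a graph in the plane. A $\mathbb{Z}/2$-valued
function $c$ on the unordered pairs of independent edges equals
$\crs_{D'}$ for some drawing $D'$ in the plane if and only if
$c+\crs_D$ is a coboundary.
\end{thm}

\begin{thm}[Pelsmajer, Schaefer and Stasi~\cite{pss}]
\label{thm:pss}
If a graph has a drawing in $\RP$ in which every two independent edges
cross an even number of times, then it is projective planar.
\end{thm}

The following reformulation of Theorem~\ref{thm:pss} is standard.

\begin{lem}
\label{lem:crosscap}
A graph $H$ is projective planar if and only if there are a drawing $D$
of $H$ in the plane and a function $\lambda:E(H)\to\mathbb{Z}/2$ such
that $\crs_D(e,e')=\lambda(e)\lambda(e')$ for all independent $e,e'$.
\end{lem}

\begin{proof}
View $\RP$ as a sphere from which an open disk has been removed, with
opposite points of the boundary identified. Given an embedding of $H$
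with no vertex on this crosscap, let $\lambda(e)$ be the parity of the
number of times $e$ passes through it. Restore the disk and replace each
passage by a slightly perturbed diameter. Any two of these diameters
cross once, so we obtain the required drawing.

Conversely, given $D$ and $\lambda$, choose a small disk that misses the
drawing. Deform the edges with $\lambda(e)=1$, without passing over any
vertex, so that each meets this disk in one diameter and no two of the
diameters coincide. This does not change $\crs_D$. Now replace the disk
by a crosscap. Exactly one crossing is removed from each pair of these
edges, so Theorem~\ref{thm:pss} applies.
\end{proof}

\begin{thm}
\label{thm:odd}
A graph with a projective planar cover of odd degree is projective
planar.
\end{thm}

\begin{proof}
Let $\Gt\to G$ be such a cover, of degree $n$, and take any drawing $D$
of $G$ in the plane. Draw $\Gt$ in a thin neighborhood of $D$, with the
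lifts of each vertex close to that vertex and the lifts of each edge
running alongside that edge. Call this drawing $\widetilde D$. If $e$
and $e'$ are independent edges of $G$, then any lifts $\tilde e$ and
$\tilde e'$ are independent, and
$\crs_{\widetilde D}(\tilde e,\tilde e')=\crs_D(e,e')$.

By Lemma~\ref{lem:crosscap} and Theorem~\ref{thm:vk} applied to $\Gt$,
there are functions $\lambda$ and $\xi$ such that for all such lifts
$$\crs_D(e,e')+\lambda(\tilde e)\lambda(\tilde e')
=\delta\xi(\tilde e,\tilde e').$$
Define functions on $G$ by summing over lifts:
$$\Lambda(e)=\sum_{\tilde e}\lambda(\tilde e),\qquad
\Xi(e,w)=\sum_{\tilde e}\sum_{\tilde w}\xi(\tilde e,\tilde w).$$
Sum the previous equation over the $n^2$ pairs $(\tilde e,\tilde e')$.
Each lift of an endpoint of an edge lies on exactly one lift of that
edge, so the result is
$$n^2\crs_D(e,e')+\Lambda(e)\Lambda(e')=\delta\Xi(e,e').$$
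Since $n$ is odd, Theorem~\ref{thm:vk} gives a drawing $D'$ of $G$ in
the plane with $\crs_{D'}(e,e')=\Lambda(e)\Lambda(e')$. By
Lemma~\ref{lem:crosscap}, $G$ is projective planar.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Its Corollaries.}
\label{sec:proofs}

A {\it $Y\Delta$-transformation} deletes a vertex of degree 3 and joins
its neighbors in pairs. We use the known reduction of
Conjecture~\ref{conj:negami} in the following form.

\begin{thm}[Archdeacon, Fellows, Hlin\v{e}n\'y, Negami; see~\cite{survey}]
\label{thm:reduction}
Let $G$ be a connected graph that has a finite planar cover but is not
projective planar. Then $K_{1,2,2,2}$ can be obtained from a minor of
$G$ by a possibly empty sequence of $Y\Delta$-transformations.
\end{thm}

Indeed, $G$ has one of the 32 connected forbidden minors for $\RP$ as a
minor~\cite{103,archdeacon-projective}, and each of these either has no
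finite planar cover or is taken to $K_{1,2,2,2}$ by
$Y\Delta$-transformations. We need the observation that this reduction
preserves the degree.

\begin{lem}
\label{lem:degree}
Let $\Sigma$ be $S^2$ or $\RP$, and let $G$ be a connected graph that is
not projective planar. If $G$ has an $n$-fold cover that embeds in
$\Sigma$, then so does $K_{1,2,2,2}$.
\end{lem}

\begin{proof}
In either case $G$ has a finite planar cover, so
Theorem~\ref{thm:reduction} applies. Perform each deletion, contraction
and $Y\Delta$-transformation on all lifts of the edge or vertex
concerned. If an operation would create a multiple edge in the base,
first delete the redundant edge and its lifts. The lifts of an edge form
a matching, and the lifts of a vertex of degree 3 are pairwise
nonadjacent vertices of degree 3. So each step produces an $n$-fold
cover of the new graph, embedded in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
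If $n$ is odd, apply Theorem~\ref{thm:odd}. Otherwise $n$ is not
divisible by 3. Embed the cover in $\RP$; its preimage in $S^2$ is a
planar cover of $G$ of degree $2n$. If $G$ were not projective planar,
Lemma~\ref{lem:degree} would give a planar cover of $K_{1,2,2,2}$ of
degree $2n$, contradicting Theorem~\ref{thm:three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solvable}]
It is enough to factor $f$ as
$$\Gt=G_0\to G_1\to\dots\to G_k=G,$$
where no step has degree divisible by 6. Then Theorem~\ref{thm:main}
shows in turn that $G_1,\dots,G_k$ are projective planar.

In case (1), let $M$ be the monodromy group and $M_0$ a point
stabilizer. Choose a chain $M_0<M_1<\dots<M_k=M$ in which each subgroup
is maximal in the next. It corresponds to a factorization of $f$ whose
steps have degrees $[M_{j+1}:M_j]$. A maximal subgroup of a finite
solvable group has prime power index, so none of these degrees is
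divisible by 6.

In case (2) we need only factor a regular cover $\widetilde H\to H$. Let
$P$ be a Sylow 2-subgroup of its deck group. The degree of
$\widetilde H\to\widetilde H/P$ is a power of 2, and the degree of
$\widetilde H/P\to H$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
The graph $K_{1,2,2,2}$ is not projective planar~\cite{103}. Let
$\Gt\to K_{1,2,2,2}$ be a projective planar cover of least degree $n$;
one exists by Lemma~\ref{lem:degree}. By minimality $\Gt$ is connected.
By Theorem~\ref{thm:main} and Corollary~\ref{cor:solvable}, $n$ is
divisible by 6 and the monodromy group is not solvable.

If the monodromy group is imprimitive, the cover factors as
$\Gt\to H\to K_{1,2,2,2}$, with both degrees less than $n$. If $H$ is
projective planar, the second map contradicts the minimality of $n$. If
it is not, Lemma~\ref{lem:degree} applied to the first map gives the
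same contradiction.
\end{proof}

\end{document}
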